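\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[The local fibre bundle structure of Schubert varieties]{Gelfand-MacPherson
towers and the local fibre bundle structure of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richmond and Slofstra proved that a (rationally) smooth Schubert variety of
finite type is an iterated fibre bundle of (rationally) smooth Grassmannian
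Schubert varieties. We prove a local version, which applies to singular
Schubert varieties as well. For any Kac-Moody group with symmetric Cartan
matrix, a point of a Schubert variety is smooth if and only if some
Gelfand-MacPherson resolution, an iterated fibre bundle of generalized
Grassmannians, is an isomorphism over that point. In types $A$, $D$ and $E$ it
is enough that the point be rationally smooth, so we also recover the full form
of Peterson's theorem. The proof is uniform and uses no computer calculation. We
show that the local version is false in every finite type of rank at least three
which is not simply-laced.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a semisimple or Kac-Moody group, and let $X^J(w)$ be a Schubert
variety in a partial flag variety $G/P_J$. Ryan \cite{Ry87} and Wolper
\cite{Wo89} showed that smooth Schubert varieties of type $A$ are iterated fibre
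bundles of Grassmannians. The main theorem of Richmond and Slofstra \cite{RS16}
extends this to all finite types: if $X^J(w)$ is (rationally) smooth, then it is
an iterated fibre bundle of (rationally) smooth Grassmannian Schubert varieties.
When $G$ is simply-laced, the fibres are generalized Grassmannians. The same
authors proved the statement for smooth Schubert varieties in the full flag
variety of type $\tilde A$ \cite{RS18}. Their conjecture that the theorem holds
for all Kac-Moody groups was disproved by Gaetz and Gao, who found a rationally
smooth counterexample in type $\tilde C_2$ \cite{GG25}.

These theorems require (rational) smoothness at every point, and most Schubert
varieties do not satisfy this hypothesis. In this paper we require it at one
point only. Suppose that $G$ has a symmetric Cartan matrix, and let $x$ be a
smooth point of an arbitrary Schubert variety $X^J(w)$. We construct an iterated
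fibre bundle $Z$ of generalized Grassmannians and a birational morphism
\[
    \phi: Z\to X^J(w)
\]
which is an isomorphism over a $B$-stable neighbourhood of $x$. In finite type,
we only need $x$ to be rationally smooth. The precise statement is Theorem
\ref{T:main}. When $x$ is the base point, $\phi$ is an isomorphism, and we obtain
the simply-laced case of the Richmond-Slofstra theorem, along with its smooth
version for all symmetric Kac-Moody groups. The restriction on the type is
necessary. Theorem \ref{T:sharp} shows that, for simple groups of finite type,
the local form of the Richmond-Slofstra theorem holds exactly in the
simply-laced types and in rank two.

The resolutions we use go back to Gelfand and MacPherson \cite{GM82}. They exist
for every Schubert variety of finite type, but they usually have
positive-dimensional fibres over some smooth points. The closest earlier work is
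that of Larson and of Da Silva. Larson \cite{La19} related these resolutions to
the decompositions of \cite{RS16}, and identified smooth simply-laced Schubert
varieties with Gelfand-MacPherson resolutions. Da Silva \cite{DS17} asked when
generalized Bott-Samelson maps give a resolution which is an isomorphism over
the whole smooth locus. He investigated the question by computer in small
symmetric groups, and found that the answer is negative for $45312$. Thus the
resolution has to depend on the point; see Example \ref{Ex:45312}. A different
recursion for smooth points in type $A$, which leads to a criterion in terms of
reduced subwords, appears in \cite{PB26}.

Peterson's theorem says that the smooth and rationally smooth loci of a Schubert
variety of type $A$, $D$ or $E$ are equal \cite{CK03}; see also \cite{JW14}.
Richmond and Slofstra recover the case in which the rationally smooth locus is
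the whole variety, and remark that their methods do not seem to give more. The
full statement is an immediate consequence of Theorem \ref{T:main}.

The argument in \cite{RS16} rests on results of Billey-Postnikov \cite{BP05} and
Oh-Yoo \cite{OY10}, which are checked by computer in the exceptional types. We
do not use these results. Instead we simplify $X^J(w)$ by two moves. The first
shrinks $J$, and is available when the resulting birational map is an
isomorphism over $x$. The second enlarges $J$, and is available when $X^J(w)$ is
the preimage of a Schubert variety in a smaller flag variety. To show that one
of the moves is always available, we consider the covers $ws_\beta\lessdot w$
lying above $x$, and choose one for which the root $-w\beta$ is as high as
possible. The main tool for comparing covers is the Carrell-Peterson method of
counting torus-stable curves \cite{Ca94}.

\section{Background and terminology}\label{S:background}

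Throughout, $G$ is a simply connected semisimple group over an algebraically
closed field $k$, or a Kac-Moody group over $k=\C$. We call $G$
\emph{symmetric} if its Cartan matrix is symmetric. In finite type this means
that $G$ is simply-laced. Fix a maximal torus and Borel subgroup $T\subset B$,
and let $(W,S)$ be the Weyl group. Our general references are \cite{BB05} for
Coxeter groups, \cite{Ka90} for roots, and \cite{BK05,Ku02} for Schubert
varieties.

For $J\subseteq S$, let $X^J=G/P_J$, and let $W^J$ be the set of minimal
representatives of $W/W_J$. We set $W^J_K=W^J\cap W_K$. The support and the
descent sets of $w$ are denoted by $S(w)$, $D_L(w)$ and $D_R(w)$, and $\lessdot$
denotes a cover in Bruhat order. For $w\in W^J$, the Schubert variety
$X^J(w)=\overline{BwP_J}/P_J$ is normal of dimension $\ell(w)$. We write $y$ for
the $T$-fixed point $yP_J/P_J$. If $x\le w$ in $W^J$, then
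\[
    U^J(x,w):=\bigcup_{y\in[x,w]\cap W^J}ByP_J/P_J
\]
is the smallest $B$-stable open subset of $X^J(w)$ containing $x$. Hence
$X^J(w)$ is (rationally) smooth at $x$ if and only if $U^J(x,w)$ is (rationally)
smooth. In finite type, rational smoothness at $x$ is equivalent to the
triviality of a Kazhdan-Lusztig polynomial \cite{KL80}, so it does not depend on
$k$.

Let $\Phi$ be the set of real roots, with simple roots $\alpha_s$, and let
$\Phi_J$ be the set of real roots of $W_J$. The \emph{inversion set} of $w$ is
$\Inv(w)=\{\gamma\in\Phi^+\mid w\gamma<0\}$. If $w=vu$ with
$\ell(w)=\ell(v)+\ell(u)$, then $\Inv(w)=\Inv(u)\sqcup u^{-1}\Inv(v)$. If
moreover $v\in W^J$ and $u\in W_J$, then $\Inv(w)\cap\Phi_J=\Inv(u)$. We use the
following known facts.

\begin{enumerate}[(F1)]
\item A Bruhat interval of length two has exactly two middle elements. A
    non-empty set of the form $[e,w]\cap yW_J$ has a unique maximal element
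    \cite{OR23}.
\item A proper parabolic subgroup of an infinite irreducible Coxeter group has
    infinite index \cite[Proposition 4.2]{De82}.
\item For any $y\in W$, the irreducible $T$-stable curves (or
    \emph{$T$-curves}) through $y$ in $X^J$ are indexed by the roots
    $\eta\in\Phi^+\setminus\Phi_J$. The curve indexed by $\eta$ has tangent
    weight $-y\eta$ at $y$, and joins $y$ to $ys_\eta$. It lies in a Schubert
    variety if and only if both endpoints do. We call it \emph{upward} at $y$ if
    $ys_\eta W_J>yW_J$, or equivalently if $y\eta>0$. In that case all of its
    points other than $y$ lie in the Schubert cell of $ys_\eta$.
\item An irreducible closed $T$-stable subvariety $Y$ of a complex Schubert
    variety contains at least $\dim Y$ of the $T$-curves through any fixed point
    $y\in Y$. Equality holds if $Y$ is rationally smooth at $y$ \cite{Ca94},
    \cite[Section 1.4]{Br99}. In particular, for $y\le z$ in $W^J$ there are at
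    least $\ell(z)-\ell(y)$ upward curves at $y$ in $X^J(z)$, with equality if
    $X^J(z)$ is rationally smooth at $y$.
\item If $G$ is symmetric, the root lattice has an invariant integral form
    $(\cdot,\cdot)$ for which real roots have norm $2$ and imaginary roots have
    norm at most $0$. Root strings in the direction of a real root are unbroken,
    and $W$ permutes the positive imaginary roots \cite[Chapter 5]{Ka90}.
\end{enumerate}

\section{Main results}\label{S:main}

We begin by describing the iterated fibre bundles which appear in our theorems.

\begin{defn}\label{D:tower}
Let $L_0=\emptyset$ and $L_1,\ldots,L_m\subseteq S$, with $L_m\subseteq J$. For
each $1\le i\le m$, let $X^{L_i}(v_i)$ be a Schubert variety stable under
$P_{L_{i-1}}$. The \emph{tower over $X^J$} with \emph{factors} $X^{L_i}(v_i)$ is
\[
    Z=\bigl\{(g_1P_{L_1},\ldots,g_mP_{L_m})\ \big|\
        g_{i-1}^{-1}g_iP_{L_i}\in X^{L_i}(v_i)\text{ for all }i\bigr\}
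        \subseteq X^{L_1}\times\cdots\times X^{L_m},
\]
where $g_0=e$, together with the map $\phi:Z\to X^J$ sending a point to
$g_mP_J$. It is a \emph{Gelfand-MacPherson (GM) tower} if each factor has the
form $P_{K_i}/P_{L_i}$, where $W_{K_i}$ is finite, $K_i\supseteq L_{i-1}\cup
L_i$, and $|K_i\setminus L_i|=1$. We say that $Z$ is a \emph{model of $X^J(w)$
at $x$} if $\phi(Z)=X^J(w)$ and $\phi$ is an isomorphism over $U^J(x,w)$.
\end{defn}

Forgetting the coordinates one at a time gives Zariski-locally trivial fibre
bundles
\[
    Z=Z_m\to Z_{m-1}\to\cdots\to Z_0=\operatorname{Spec}k,
\]
whose fibres are the factors. In particular, a GM tower is a smooth projective
variety, and is an iterated fibre bundle of generalized Grassmannians of finite
type.

\begin{thm}\label{T:main}
Let $G$ be symmetric, let $J\subseteq S$, and let $x\le w$ be elements of $W^J$.
The following are equivalent:
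\begin{enumerate}[(a)]
    \item $X^J(w)$ is smooth at $x$.
    \item Some GM tower is a model of $X^J(w)$ at $x$.
\end{enumerate}
If $W$ is finite, these are also equivalent to:
\begin{enumerate}[(a),start=3]
    \item $X^J(w)$ is rationally smooth at $x$.
\end{enumerate}
If $W_J$ is finite, the tower in (b) can be chosen to be stable under the
stabilizer of $X^J(w)$ in $G$.
\end{thm}

Condition (c) does not suffice in infinite type. For instance,
$X^\emptyset(s_0s_1s_0)$ in type $\tilde A_1$ is rationally smooth but singular.

\begin{example}\label{Ex:45312}
Let $G=\mathrm{SL}_5(\C)$ and $J=\{s_2,s_3\}$, and let $E_\bullet$ be the
standard flag. The coset of $45312$ indexes the Schubert variety
\[
    X=\{V_1\subset V_4\subset\C^5\mid V_1\subset E_4\text{ and }E_1\subset V_4\}.
\]
Its only singular point is $(E_1,E_4)$, near which it is a quadric cone of rank
six. Choosing a plane $V_2$ with $V_1+E_1\subseteq V_2\subset V_4\cap E_4$ gives
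a GM tower which is an isomorphism exactly over the set $V_1\ne E_1$. Choosing a
three-dimensional space instead gives a GM tower which is an isomorphism exactly
over the set $V_4\ne E_4$. These two sets cover the smooth locus.

No single GM tower does so. Indeed, $X$ is factorial, so such a tower would
contract a $B$-stable divisor to the singular point. The tower is dominated by
the Bott-Samelson variety of a reduced word (see Section \ref{SS:sharp}), whose
$B$-stable divisors correspond to deleting one letter. Deleting one letter
cannot remove both $s_1$ and $s_4$.
\end{example}

Theorem \ref{T:main} has two immediate consequences. The first is Peterson's
theorem, in any characteristic.

\begin{cor}
If $W$ is finite and simply-laced, then the smooth and rationally smooth loci of
$X^J(w)$ coincide.
\end{cor}

The second is the case $x=e$, together with the observation that a GM tower with
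$m$ factors has Picard number $m$.

\begin{cor}\label{C:global}
If $G$ is symmetric, then $X^J(w)$ is smooth if and only if it is isomorphic to
a GM tower. In particular, a smooth Schubert variety of Picard number one is a
generalized Grassmannian of finite type.
\end{cor}

In finite type, this is the simply-laced case of \cite[Corollary 3.7 and Theorem
3.8]{RS16}. For the full flag variety of type $\tilde A$ see \cite{RS18}, and for
affine Grassmannians see \cite{BM10}.

We deduce Theorem \ref{T:main} from the following existence theorem, which plays
the role that the existence of Billey-Postnikov decompositions plays in
\cite{RS16}.

\begin{thm}\label{T:moves}
Let $G$ be symmetric, and let $x\le w$ be elements of $W^J$ with $w\ne e$.
Suppose that $X^J(w)$ is smooth at $x$, or that $W$ is finite and $X^J(w)$ is
rationally smooth at $x$. Then at least one of the following is true:
\begin{enumerate}[(a)]
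    \item There is $t\in J$ such that $xt\not\le w$ and, if $W_J$ is finite,
        $w\alpha_t$ is not a simple root.
    \item There is $s\in S\setminus J$ such that $K=J\cup\{s\}$ generates a
        finite group, and $w=vu$ with $v\in W^K$ and $u$ the maximal element of
        $W_K^J$.
\end{enumerate}
\end{thm}

In finite type, this gives a purely combinatorial statement about
Kazhdan-Lusztig polynomials.

\begin{cor}
Let $W$ be finite and simply-laced, and let $w\ne e$. If $D_R(w)\subseteq
D_R(x)$ and $x\le ws$ for all $s\in D_R(w)$, then $P_{x,w}\ne1$.
\end{cor}
\begin{proof}
Let $J=D_R(w)$, let $w_0$ be the longest element of $W_J$, and write $w=vw_0$
and $x=yw_0$ with $v,y\in W^J$. Suppose $P_{x,w}=1$. We claim that $yt\not\le v$
for some $t\in J$. This is clear if $v=e$. Otherwise it follows from Theorem
\ref{T:moves}, since part (b) would give $w$ a right descent outside $J$. By
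hypothesis $x\le v(tw_0)$, so $x=ab$ with $a\le v$ and $b\le tw_0$. Then
$w_0b^{-1}\ge t$, and hence $yt\le yw_0b^{-1}=a\le v$, a contradiction.
\end{proof}

Outside the simply-laced types, the fibres in the Richmond-Slofstra theorem need
not be homogeneous. Call a factor $X^{L}(v)$ \emph{Grassmannian} if
$|S(v)\setminus L|=1$. Our last theorem determines the finite types in which a
local statement holds with these more general factors.

\begin{thm}\label{T:sharp}
Let $G$ be simple of finite type. The following are equivalent:
\begin{enumerate}[(a)]
    \item Whenever $X^J(w)$ is rationally smooth at $x$, it has a model at $x$
        whose factors are rationally smooth and Grassmannian.
    \item $G$ is simply-laced or has rank two.
\end{enumerate}
\end{thm}

The three theorems are proved in Section \ref{S:existence}.

\section{Curves and birational projections}\label{S:curves}

From now until the end of the proof of Theorem \ref{T:moves}, we assume that
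$k=\C$ and that $G$ is symmetric. We fix $x\le w$ in $W^J$ such that $X^J(w)$ is
rationally smooth at $x$. If $W$ is infinite, we also assume that $X^J(w)$ is
smooth at $x$. For $t\in J$, let
\[
    Q=[x,w]\cap W^J\qquad\text{and}\qquad Q_t=\{y\in Q\mid yt\le w\}.
\]
The set $Q_t$ is an order ideal of $Q$ which does not contain $w$.

Given $t\in J$, we always write $L=J\setminus\{t\}$. The projection
$\pi:X^L(w)\to X^J(w)$ is birational. The cells lying over the cell of $y\in Q$
are indexed by the elements $yu\le w$ with $u\in W_J^L$, and every $u\ne e$ in
$W_J^L$ satisfies $u\ge t$. So $\pi$ is bijective over the cell of $y$ if
$y\notin Q_t$. If $y\in Q_t$, then $\pi^{-1}(y)$ contains the $T$-curve joining
$y$ to $yt$.

\begin{lemma}\label{L:onecurve}
Let $y\in Q_t$, and let $f$ be a $T$-fixed point of $X^L(w)$ lying over $y$. At
most one $T$-curve of $X^L(w)$ joins $f$ to a fixed point lying over
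$Q\setminus Q_t$.
\end{lemma}
\begin{proof}
Let $A\subseteq X^J(w)$ be the standard affine $T$-stable neighbourhood of $y$.
A one-parameter subgroup of $T$ contracts $A$ to $y$, so every non-empty closed
$T$-stable subset of $A$ contains $y$. Let $\mathcal L$ be the globally
generated line bundle on $X^L(w)$ associated to the fundamental weight
$\omega_t$. Choose a $T$-eigensection $p$ of $\mathcal L$ with $p(f)\ne0$, and
let $D$ be its zero locus in $\pi^{-1}(A)$. Then $D$ is non-empty, because
$\mathcal L$ has positive degree on the curve joining $y$ to $yt$.

We claim that $\pi(D)$ has a component of codimension one in $A$. For any
section $p'$ of $\mathcal L$, the ratio $p'/p$ is a regular function on
$A\setminus\pi(D)$, since $\pi$ is proper and birational and $A$ is normal. If
the claim were false, then $p'/p$ would be regular on $A$, and every section of
$\mathcal L$ would vanish on $D$. This proves the claim. By (F4), there are
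exactly $\ell(w)$ $T$-curves through $y$ in $X^J(w)$, and at most one of them is
not contained in the closure of $\pi(D)$.

Now let $C$ be a curve as in the statement, with other endpoint lying over $y'$.
Since $Q_t$ is an order ideal, $y'>y$. Hence $\pi(C)\setminus\{y\}$ lies in the
cell of $y'$, over which $\pi$ is bijective. The eigensection $p$ does not
vanish on the open $T$-orbit of $C$, so $\pi(C)$ is not contained in the closure
of $\pi(D)$. Different curves through $f$ have different tangent weights, so $C$
is determined by $\pi(C)$. The lemma follows.
\end{proof}

\begin{lemma}\label{L:purity}
Let $z\in Q\setminus Q_t$, and let $y$ be a maximal element of $Q_t\cap[x,z]$.
Then $yu\lessdot z$ for some $u\in W_J^L$.
\end{lemma}
\begin{proof}
Choose $u\in W^L_J$ maximal such that $yu\le z$. Note that $yu\ne z$. An upward
curve at $yu$ in $X^L(z)$ ends at a point lying over some $y'\in[y,z]\cap W^J$.
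We have $y'\ne y$ by the maximality of $u$, and then $y'\notin Q_t$ by the
maximality of $y$. Lemma \ref{L:onecurve} shows that there is at most one such
curve. Thus $\ell(z)-\ell(yu)\le1$ by (F4).
\end{proof}

\section{Bruhat covers above a smooth point}\label{S:covers}

\subsection{Covers and descents}

The two lemmas in this subsection hold for any cover in $W$. Let
$\theta\in\Phi^+$. For $\eta\in\Inv(s_\theta)\setminus\{\theta\}$, set
$\eta'=-s_\theta\eta$. This defines an involution of
$\Inv(s_\theta)\setminus\{\theta\}$ without fixed points, and
\[
    \eta+\eta'=(\eta,\theta)\,\theta,\qquad(\eta,\theta)\ge1.
\]

\begin{lemma}\label{L:cover}
If $ys_\theta\lessdot y$, then exactly one root in each pair $\{\eta,\eta'\}$
belongs to $\Inv(y)$.
\end{lemma}
\begin{proof}
At least one does, since $y\theta<0$. If there are $n$ pairs, then
$\ell(s_\theta)=2n+1$, and the identity
$\ell(ys_\theta)=\ell(y)+\ell(s_\theta)-2|\Inv(y)\cap\Inv(s_\theta)|$ gives
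$|\Inv(y)\cap\Inv(s_\theta)|=n+1$.
\end{proof}

\begin{lemma}\label{L:descent}
If $ys_\theta\lessdot y$, then there are $s\in D_R(y)$ and an integer $a\ge1$
such that $a\theta-\alpha_s$ is a sum, possibly empty and possibly with
repetitions, of roots in $\Inv(s_\theta)\setminus\Inv(y)$.
\end{lemma}
\begin{proof}
Let $\eta$ have minimal height in $\Inv(s_\theta)\cap\Inv(y)$. Let $\mathfrak n$
be the sum of the positive root spaces in the Lie algebra of $G$, and let
$\mathfrak n'$ be the subalgebra spanned by those whose roots are not in
$\Inv(s_\theta)$. By the Poincar\'e-Birkhoff-Witt theorem, the weights of the
module
\[
    M=\mathcal U(\mathfrak n)/\mathcal U(\mathfrak n)\mathfrak n'
\]
are exactly the sums of roots in $\Inv(s_\theta)$. In particular $M_\eta\ne0$.
Since $\mathfrak n$ is generated by the simple root vectors, we have
$M_{\eta-\alpha_s}\ne0$ for some $s\in S$. So $\eta-\alpha_s$ is a sum of roots
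in $\Inv(s_\theta)$. They have smaller height than $\eta$, and hence are not in
$\Inv(y)$. If $\eta=\theta$, take $a=1$. Otherwise take $a=(\eta,\theta)$ and add
$\eta'$, which is not in $\Inv(y)$ by Lemma \ref{L:cover}. In both cases,
applying $y$ to the resulting identity shows that $y\alpha_s<0$.
\end{proof}

\subsection{Active roots}

We return to the pair $x\le w$. Define a linear function on the root lattice by
\[
    h(\gamma)=-\hgt(w\gamma).
\]
It is positive on $\Inv(w)$ and negative on all other positive roots. In
particular, it is negative on $\Phi_J^+$ and on the positive imaginary roots.

\begin{defn}
A root $\beta\in\Phi^+$ is \emph{active} if $x\le ws_\beta\lessdot w$. In this
case we write $ws_\beta=z_\beta c_\beta$ with $z_\beta\in Q$ and $c_\beta\in
W_J$, and set
\[
    N(\beta):=\Inv(c_\beta)=\{\gamma\in\Phi_J^+\mid h(s_\beta\gamma)>0\}.
\]
\end{defn}

An active root belongs to $\Inv(w)$, so it is not in $\Phi_J$. By (F1),
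$ws_\beta$ is the maximal element of $[e,w]\cap z_\beta W_J$. That is, for $u\in
W_J$,
\begin{equation}\label{E:fibre}
    z_\beta u\le w\iff u\le c_\beta.
\end{equation}
Consequently $z_\beta$ determines $\beta$, and $z_\beta\in Q_t$ if and only if
$t\in S(c_\beta)$.

\begin{lemma}\label{L:local}
Let $\beta$ be active, and let $\gamma\in N(\beta)$. Then:
\begin{enumerate}
    \item $(\beta,\gamma)=-1$ and $\beta+\gamma\in\Inv(w)$.
    \item $ws_\beta s_\gamma<ws_{\beta+\gamma}<w$.
    \item If $\delta\in N(\beta)\setminus\{\gamma\}$, then
        $(\gamma,\delta)\in\{0,1\}$.
    \item If $\delta\in N(\beta)$ and $(\gamma,\delta)=0$, then
        $\beta+\gamma+\delta\in\Inv(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $m=-(\beta,\gamma)$. Since $h(\gamma)<0<h(\gamma+m\beta)$, we have
$m\ge1$ and $s_\beta\gamma\in\Inv(w)$. It remains to show that $m=1$, which is
automatic if $W$ is finite. If $W$ is infinite, then $X^J(w)$ is smooth along
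the $T$-curve joining $ws_\beta$ to $w$. The kernel of the character $w\beta$
fixes this curve pointwise, so it has isomorphic representations on the tangent
spaces of $X^J(w)$ at the two endpoints. Hence the tangent weights at the
endpoints agree modulo $\Z w\beta$. These weights are the weights of the
$T$-curves, and $-ws_\beta\gamma$ is one of them at $w$. So there is
$\eta\in\Phi^+\setminus\Phi_J$ with
\[
    ws_\beta s_\eta W_J\le wW_J\qquad\text{and}\qquad\eta\in\gamma+\Z\beta.
\]
The only real roots in $\gamma+\Z\beta$ are $\gamma$ and $s_\beta\gamma$, so
$\eta=s_\beta\gamma$. Then $ws_\beta s_\eta W_J=ws_\gamma s_\beta s_\gamma W_J$,
and the inequality says that $s_\gamma\beta=\beta+m\gamma$ is in $\Inv(w)$. Thus
$h(\beta+\gamma)\ge h(\beta+m\gamma)>0$. The root $\beta+\gamma$ is therefore
real, which forces $m=1$.

(2) We have $s_{\beta+\gamma}=s_\beta s_\gamma s_\beta$ and $ws_\beta
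s_\gamma\beta=w\gamma>0$. This gives the first inequality, and (1) gives the
second.

(3) Let $m=(\gamma,\delta)$. If $m<0$, then $\gamma+\delta$ is a positive root
made negative by $c_\beta$. It lies in $N(\beta)$, contradicting (1). If
$m\ge2$, let $\eta=s_\delta(\beta+\gamma)$. Then
\[
    \eta=(\beta+\gamma)-(m-1)\delta\qquad\text{and}\qquad
    -s_\beta\eta=(m-1)(\beta+\delta)-\gamma.
\]
Both roots are positive because $\beta\notin\Phi_J$, and $h$ is positive on both
by (1). Since $\eta\ne\beta$, this contradicts Lemma \ref{L:cover}.

(4) By (F4), there are exactly $\ell(w)-\ell(z_\beta)=|N(\beta)|+1$ upward
curves at $z_\beta$ in $X^J(w)$. Index the curves as in (F3), using the
representative $ws_\beta$. The root $\beta$ gives one of them. So does
$\beta+\zeta$ for each $\zeta\in N(\beta)$, because
$ws_\beta(\beta+\zeta)=w\zeta>0$ and $ws_\beta
s_{\beta+\zeta}=ws_{\beta+\zeta}s_\zeta$, where $ws_{\beta+\zeta}<w$. Hence there
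are no others.

The roots $\gamma,\beta,\delta$ form a simple system of type $A_3$. Its highest
root $\eta=\beta+\gamma+\delta$ is orthogonal to $\beta$, so it is not one of the
roots just listed. In the Weyl group of this system,
\[
    s_\beta s_\eta=s_{\beta+\gamma}s_{\beta+\delta}s_\gamma s_\delta.
\]
Since $\beta+\gamma$ and $\beta+\delta$ are orthogonal inversions of $w$, it
follows that $ws_\beta s_\eta W_J\le wW_J$. So the curve indexed by $\eta$ lies
in $X^J(w)$ and is not upward. This means that $w\eta=ws_\beta\eta<0$.
\end{proof}

\begin{lemma}\label{L:chain}
If $\beta$ is active and $r\in D_R(c_\beta)$, then $r\beta=\beta+\alpha_r$ is
active, and $c_{r\beta}=c_\beta r$.
\end{lemma}
\begin{proof}
We have $\alpha_r\in N(\beta)$, and the element $ws_\beta r\ge x$ has length
$\ell(w)-2$. By Lemma \ref{L:local}(2), $r\beta$ is active and $z_{r\beta}\ge
z_\beta$. The inequality is strict, since $z_\beta$ determines $\beta$. Hence
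$\ell(c_{r\beta})<\ell(c_\beta)$. If $\gamma\in N(\beta)\setminus\{\alpha_r\}$,
then $s_{r\beta}(r\gamma)=r(\beta+\gamma)$. This root is $\beta+\gamma$ if
$(\gamma,\alpha_r)=1$, and $\beta+\gamma+\alpha_r$ if $(\gamma,\alpha_r)=0$. By
Lemma \ref{L:local}, it belongs to $\Inv(w)$. So $N(r\beta)$ contains
$r(N(\beta)\setminus\{\alpha_r\})=\Inv(c_\beta r)$, and comparing cardinalities
gives equality.
\end{proof}

Given an active root $\beta$ and a reduced word $c_\beta=r_1\cdots r_n$, set
$\beta_j=r_{j+1}\cdots r_n\beta$ for $0\le j\le n$. Thus $\beta_n=\beta$ and
$\beta_0=c_\beta\beta$. By Lemma \ref{L:chain}, every $\beta_j$ is active, and
\begin{equation}\label{E:chain}
    c_{\beta_j}=r_1\cdots r_j,\qquad(\beta_{j-1},\alpha_{r_j})=1.
\end{equation}

\subsection{The height inequality}

The following proposition is the main step in the proof of Theorem
\ref{T:moves}.

\begin{prop}\label{P:height}
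Let $\beta$ be active, and let $t\in J$ satisfy $xt\le w$. Suppose that
$h(\beta)\ge h(\beta')$ for every active root $\beta'$ with $t\in
S(c_{\beta'})$. Then
\[
    h(\beta+c_\beta^{-1}\alpha_t)>0.
\]
\end{prop}
\begin{proof}
Write $z=z_\beta$ and $c=c_\beta$.

\emph{Case 1}: $t\in S(c)$. We claim that $\alpha_t$ is an element of
$\Inv(c^{-1})$ or a difference of two such elements. Given the claim,
$c^{-1}\alpha_t$ has the form $-\zeta$ or $\zeta'-\zeta$ with $\zeta,\zeta'\in
N(\beta)$. The inequality follows, since $h$ is positive on $\beta$, on
$\beta+\zeta'$ and on $-\zeta$.

We prove the claim for every active root $\beta$ with $t\in S(c_\beta)$. Among
all prefixes of reduced words for $c$ which contain $t$, take a shortest one. By
\eqref{E:chain}, we may replace $c$ by this prefix. Then $c\in W^L$ and $c=c't$
with $t\notin S(c')$. If $c'=e$ we are done, so write $c'=c''r$ with $r\in
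D_R(c')$. The root $\beta+\alpha_t$ is active, and
$N(\beta+\alpha_t)=\Inv(c')\subseteq\Phi_L$.

Let $\delta\in\Inv(c')$. Then $t\delta$ belongs to $\Inv(c)$, which is disjoint
from $\Phi_L$. So $(\delta,\alpha_t)\ne0$, and Lemma \ref{L:local}(3), applied to
$t\delta$ and $\alpha_t$, gives $(\delta,\alpha_t)=-1$. Since
$(\beta+\alpha_t,\delta)=-1$, we also get $(\beta,\delta)=0$. This applies in
particular to $\delta=\alpha_r$.

Suppose that $(\delta,\alpha_r)=0$. Then $\rho=\alpha_t+\alpha_r+\delta$ is in
$\Phi_J^+$, and $(\beta,\rho)=-1$. Lemma \ref{L:local}(4), applied to
$\beta+\alpha_t$, shows that $\beta+\rho\in\Inv(w)$. Hence $\rho\in N(\beta)$ and
$t\rho\in\Inv(c')$. But $t\rho=\rho\notin\Phi_L$, a contradiction. So every
$\delta\in\Inv(c')\setminus\{\alpha_r\}$ has $(\delta,\alpha_r)=1$, and is
orthogonal to $\alpha_t+\alpha_r=r\alpha_t$. It follows that $\alpha_t$ is
orthogonal to $\Inv(c'')$, and therefore fixed by $c''$. Thus
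\[
    \alpha_t=c'r\alpha_t=c'\alpha_t-c''\alpha_r.
\]
Both $c'\alpha_t$ and $c''\alpha_r$ are in $\Inv(c^{-1})$, so the claim holds.

\emph{Case 2}: $t\notin S(c)$. Then $z\notin Q_t$ and $x\in Q_t$. Let $y$ be a
maximal element of $Q_t\cap[x,z]$. By Lemma \ref{L:purity}, $yu\lessdot z$ for
some $u\in W_J^L$. Since $c\in W_L$, we get
\[
    yuc\lessdot zc\lessdot w.
\]
The other middle element of $[yuc,w]$ is $ws_{\beta'}$ for an active root
$\beta'\ne\beta$. Write $z'=z_{\beta'}$ and $c'=c_{\beta'}$. Then $z'\ge y$ and
$z'\ne z$.

If $z'=y$, then $t\in S(c')$, and $yuc=ws_{\beta'}s_\delta$ for some $\delta\in
N(\beta')$. By Lemma \ref{L:local}(2), $ws_{\beta'+\delta}$ is a middle element
of $[yuc,w]$, so $\beta=\beta'+\delta$. This gives $h(\beta')>h(\beta)$, contrary
to the hypothesis.

Therefore $z'>y$. In $X^L(w)$, the point $yu$ is joined by $T$-curves to points
lying over $z$ and over $z'$. By Lemma \ref{L:onecurve} we have $z'\in Q_t$, that
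is, $t\in S(c')$. A reduced word for $yuc$ is obtained by concatenating reduced
words for $z'$ and $c'$ and deleting one letter. As $z'\ne y$, the letter is
deleted from $z'$. Hence
\begin{equation}\label{E:contain}
    \Inv(c')\subseteq\Inv(yuc)\cap\Phi_J=\Inv(uc).
\end{equation}

Choose a maximal element $z''$ of $Q_t$ with $z''\ge z'$. By Lemma
\ref{L:purity}, $z''u''\lessdot w$ for some $u''\in W_J^L$. Then $z'u''\le w$, so
$u''\le c'$ by \eqref{E:fibre}. Projecting to $W^L$, we find that
$\ell(u'')\le|\Inv(c')\setminus\Phi_L|$. By the maximality of $y$, no upward
curve at $y$ lies in both $X^J(z)$ and $X^J(z'')$. So (F4) gives
\[
    \bigl(\ell(z)-\ell(y)\bigr)+\bigl(\ell(z'')-\ell(y)\bigr)\le\ell(w)-\ell(y),
\]
which says that $\ell(u)\le\ell(u'')$. Since $|\Inv(uc)\setminus\Phi_L|=\ell(u)$,
we conclude from \eqref{E:contain} that
\[
    \Inv(c')\setminus\Phi_L=\Inv(uc)\setminus\Phi_L=c^{-1}\Inv(u).
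\]
This set is non-empty because $t\in S(c')$. So $u\ne e$, and
$\alpha_t\in\Inv(u)$. Thus $c^{-1}\alpha_t\in N(\beta')$, and Lemma
\ref{L:local}(1) gives
\[
    h(\beta+c^{-1}\alpha_t)\ge h(\beta'+c^{-1}\alpha_t)>0.\qedhere
\]
\end{proof}

To combine Proposition \ref{P:height} with Lemma \ref{L:descent}, we need to move
between $\beta_0$ and $\beta$.

\begin{lemma}\label{L:transport}
Suppose that $W_J$ is finite, with longest element $w_0$. Let $\beta$ be active,
and set $\theta=w_0c_\beta\beta$. Then $ww_0s_\theta\lessdot ww_0$, and every
$\varepsilon\in\Inv(s_\theta)\setminus\Inv(ww_0)$ satisfies
\[
    h(w_0\varepsilon)<0\qquad\text{and}\qquad h(c_\beta^{-1}w_0\varepsilon)<0.
\]
\end{lemma}
\begin{proof}
Use the notation of \eqref{E:chain}, and let $c_j=r_1\cdots r_j$ and
$y_j=wc_j^{-1}w_0$. Then $y_js_\theta=z_{\beta_j}w_0$. Since
$\ell(y_j)=\ell(w)+\ell(w_0)-j$ and $\ell(z_{\beta_j})=\ell(w)-1-j$, we have
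$y_js_\theta\lessdot y_j$ for all $j$. The case $j=0$ is the first assertion.

Note that $\varepsilon\ne\theta$ and $\varepsilon\notin\Phi_J$. Let
$a=(\varepsilon,\theta)\ge1$, and set
\[
    \varepsilon_j=c_j^{-1}w_0\varepsilon,\qquad
    \varepsilon'_j=c_j^{-1}w_0\varepsilon',\qquad\text{so that}\qquad
    \varepsilon_j+\varepsilon_j'=a\beta_j.
\]
By Lemma \ref{L:cover} applied to $y_j$, the numbers $h(\varepsilon_j)$ and
$h(\varepsilon'_j)$ have opposite signs. We have $h(\varepsilon_0)<0$ by
hypothesis. Suppose that $h(\varepsilon_{j-1})<0<h(\varepsilon_j)$ for some $j$.
Let $\alpha=\alpha_{r_j}$ and $m=(\varepsilon_{j-1},\alpha)$. By \eqref{E:chain},
\[
    \varepsilon_j=\varepsilon_{j-1}-m\alpha\qquad\text{and}\qquad
    \varepsilon'_j=\varepsilon'_{j-1}+(m-a)\alpha.
\]
As $h(\varepsilon_j')<0<h(\varepsilon'_{j-1})$ and $h(\alpha)<0$, we get $m>a$.
So $\rho=\varepsilon_{j-1}-(m-a)\alpha$ lies on the $\alpha$-string between the
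positive roots $\varepsilon_{j-1}$ and $\varepsilon_j$. Its norm is
$2-2a(m-a)\le0$, so it is a positive imaginary root, and $h(\rho)<0$. But
$a\beta_{j-1}=\rho+\varepsilon'_j$, which gives $h(\beta_{j-1})<0$. This is a
contradiction, and hence $h(\varepsilon_n)<0$.
\end{proof}

\section{Existence of models}\label{S:existence}

\begin{proof}[Proof of Theorem \ref{T:moves}]
In finite type, the hypothesis implies that the complex Schubert variety is
rationally smooth at $x$, and the conclusion depends only on $W$. So we may work
in the setting of Sections \ref{S:curves} and \ref{S:covers}. Assume that (a) is
false.

We first show that $W_J$ is finite. Otherwise $xt\le w$ for all $t\in J$, and
$W_\Gamma$ is infinite for some connected component $\Gamma$ of $J$. By Lemma
\ref{L:purity} with $z=w$, there are active roots $\beta$ such that $S(c_\beta)$
meets $\Gamma$. Choose one with $h(\beta)$ maximal. Let $t\in\Gamma$ and
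$\gamma=c_\beta^{-1}\alpha_t$. Proposition \ref{P:height} gives
$h(\beta+\gamma)>0$, while
\[
    h\bigl(\gamma-(\gamma,\beta)\beta\bigr)=-\hgt(z_\beta\alpha_t)<0.
\]
Hence $(\beta_0,\alpha_t)=(\beta,\gamma)\ge0$ for all $t\in\Gamma$. If $r_j$ is
the first letter of $c_\beta$ which lies in $\Gamma$, then
$(\beta_0,\alpha_{r_j})=(\beta_{j-1},\alpha_{r_j})=1$. So the stabilizer of
$\beta_0$ in $W_\Gamma$ is a proper parabolic subgroup. Every element of the
orbit $W_\Gamma\beta_0$ is a positive root, obtained from $\beta_0$ by
subtracting simple roots of $\Gamma$. Thus $h$ is positive on the orbit, which
is therefore contained in the finite set $\Inv(w)$. This contradicts (F2).

So $W_J$ is finite, and $xt\le w$ for each $t\in J$ such that $w\alpha_t$ is not
simple. If $x=w$, replace $x$ by an element of $W^J$ covered by $w$. This
preserves the property just stated, and the new point is smooth by normality. Now
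$x<w$, so active roots exist. Choose an active root $\beta$ with $h(\beta)$
maximal, and define $w_0$ and $\theta$ as in Lemma \ref{L:transport}. By Lemma
\ref{L:descent}, there are $s\in D_R(ww_0)$ and $a\ge1$ such that
\[
    a\theta-\alpha_s=\sum_i\varepsilon^{(i)},\qquad
    \varepsilon^{(i)}\in\Inv(s_\theta)\setminus\Inv(ww_0).
\]

Suppose that $s\in J$. Then the sum is non-empty, and $w_0\alpha_s=-\alpha_t$ for
some $t\in J$. Applying $w_0$ and $c_\beta^{-1}w_0$ to the identity, and using
Lemma \ref{L:transport}, we obtain
\[
    h(a\beta_0+\alpha_t)<0\qquad\text{and}\qquad
    h(a\beta+c_\beta^{-1}\alpha_t)<0.
\]
The first inequality gives $\hgt(w\alpha_t)>h(\beta_0)\ge1$. So $w\alpha_t$ is
not simple, and hence $xt\le w$. The second inequality now contradicts
Proposition \ref{P:height}.

Therefore $s\notin J$. The set $K=J\cup\{s\}$ is contained in $D_R(ww_0)$, so
$W_K$ is finite and $ww_0$ is the longest element of $wW_K$. This is statement
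(b).
\end{proof}

\subsection{The local Ryan-Wolper theorem}

\begin{proof}[Proof of Theorem \ref{T:main}]
GM towers are smooth, so (b) implies (a), and (a) implies (c). Suppose that (a)
holds, or that $W$ is finite and (c) holds. If $W_J$ is finite, let $P$ be any
standard parabolic subgroup stabilizing $X^J(w)$; otherwise let $P=B$. We
construct a $P$-stable GM tower which is a model at $x$, by lexicographic
induction on $(\ell(w),|J|)$. If $w=e$, we take the tower with no factors. If
$w\ne e$, we apply Theorem \ref{T:moves}.

Suppose that part (a) of that theorem holds, and let $L=J\setminus\{t\}$. No
$y\in[x,w]\cap W^J$ satisfies $yt\le w$. So the birational projective morphism
$X^L(w)\to X^J(w)$ is bijective over $U^J(x,w)$, with preimage $U^L(x,w)$. By
Zariski's main theorem it is an isomorphism over this set. Hence $X^L(w)$
satisfies our hypothesis at $x$.

We check that $X^L(w)$ is $P$-stable when $W_J$ is finite. The variety $X^J(w)$
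is stable under $P_{\{s\}}$ if and only if $sw<w$ or $\alpha_s=w\alpha_r$ for
some $r\in J$. Since $w\alpha_t$ is not simple, this condition is unchanged when
$J$ is replaced by $L$. By induction, $X^L(w)$ has a $P$-stable GM model at $x$,
and the same tower is a model of $X^J(w)$ at $x$.

Suppose instead that part (b) holds. Then $X^J(w)$ is the preimage of $X^K(v)$
under $X^J\to X^K$, which is a locally trivial bundle with fibre $P_K/P_J$. So
$X^K(v)$ is $P$-stable, and satisfies our hypothesis at the image $x'$ of $x$.
Since $\ell(v)<\ell(w)$, it has a $P$-stable GM model $Z'$ at $x'$. The fibre
product $Z=Z'\times_{X^K}X^J$ is the GM tower obtained from $Z'$ by appending the
factor $P_K/P_J$. It is $P$-stable and maps onto $X^J(w)$. The map is an
isomorphism over the preimage of $U^K(x',v)$, which contains $U^J(x,w)$.
\end{proof}

\subsection{The other finite types}\label{SS:sharp}

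Let $Z$ be a tower which maps birationally onto $X^J(w)$. Concatenate reduced
words for $v_1,\ldots,v_m$, and let $Y$ be the Bott-Samelson variety of the
resulting word. Taking partial products gives a surjection $Y\to Z$ over $X^J$.
Since $Y$ has dimension $\dim Z=\ell(w)$ and maps onto $X^J(w)$, the concatenated
word is a reduced word for $w$.

\begin{proof}[Proof of Theorem \ref{T:sharp}]
If $G$ is simply-laced, then (a) follows from Theorem \ref{T:main}. In rank two,
every Schubert variety is rationally smooth. It is a point, a Grassmannian
Schubert variety, or a $\mathbb P^1$-bundle $X^\emptyset(vs)\to X^{\{s\}}(v)$
over one, so it is a model of itself.

In the remaining types there are $s_1,s_2,s_3\in S$ such that $s_1s_2$, $s_2s_3$
and $s_1s_3$ have orders $3$, $4$ and $2$. Take $J=\emptyset$ and
\[
    w=s_3s_2s_1s_3s_2s_3=s_3s_2s_3s_1s_2s_3,\qquad
    x=s_3s_2s_3s_2=s_2s_3s_2s_3.
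\]
The two words shown are the only reduced words for $w$. Since
$\ell(w)-\ell(x)=2$, we have $P_{x,w}=1$, so $X^\emptyset(w)$ is rationally smooth
at $x$. By (F4) it is not rationally smooth at $e$, because the seven reflections
\[
    s_1,\quad s_2,\quad s_3,\quad s_2s_1s_2,\quad s_2s_3s_2,\quad s_3s_2s_3,\quad
    s_3s_2s_1s_2s_3
\]
lie below $w$.

Let $Z$ be any model at $x$, and define $Y$ as above. Let $a$ be the subword
omitting $s_1$ and the last letter, and let $b$ be the subword omitting $s_1$ and
the first letter. These subwords give two fixed points of $Y$ over $x$, which
must have the same image in $Z$. Write $a_j$ and $b_j$ for the products of the
letters of $a$ and $b$ in the first $j$ positions. If $j=\ell(v_1\cdots v_i)$,
it follows that
\[
    b_j^{-1}a_j\in W_{L_i}.
\]
Moreover $P_{L_i}$ stabilizes $X^\emptyset(v_{i+1}\cdots v_m)$, so $L_i\subseteq
D_L(v_{i+1}\cdots v_m)$. If $j=1$, then $b_j^{-1}a_j=s_3$, while this descent set
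is $\{s_2\}$. If $2\le j\le4$, then $b_j^{-1}a_j=s_2s_3s_2$, while the descent set
does not contain both $s_2$ and $s_3$. Thus $j\in\{0,5,6\}$ for every $i$. If
$j=5$, then $b_j^{-1}a_j=s_3$, and $L_i=\{s_3\}$. So one of the factors of $Z$ is
$X^\emptyset(w)$ or $X^{\{s_3\}}(ws_3)$. The first is a $\mathbb P^1$-bundle over
the second, and hence neither is rationally smooth.
\end{proof}

\begin{rmk}
In type $C_3$, the point $x$ in this example is even smooth. Let $e_1,\ldots,e_6$
be a basis of $k^6$ in which the symplectic form $\omega$ pairs $e_i$ with
$e_{7-i}$. The six-dimensional variety $X^\emptyset(w)$ lies in the locus
$V_1\perp E_2$, $V_2\perp E_1$ of the nine-dimensional isotropic flag variety.
Near $x$, write $V_1=\langle e_1+p\rangle$ and $V_2=V_1+\langle e_5+q\rangle$.
The locus is then cut out by $\omega(p,e_1)$, $\omega(p,e_2)$ and
$\omega(p,e_5+q)$, whose differentials at $x$ are independent. So the local
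statement also fails for smooth points in types $C_n$ ($n\ge3$) and $F_4$. We do
not decide here whether smooth points in types $B_n$ and $G_2$ always have models
with smooth Grassmannian factors.
\end{rmk}

\end{document}
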